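# Exact local rates for primal–dual splitting without non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Fadili and Peyré analysed the local convergence of primal–dual splitting under partial smoothness and non-degeneracy. We remove both hypotheses for semialgebraic data, and more generally for subanalytic data. Every orbit has finite length, and its residual is $o(1/k)$. If the error-bound exponent at the limit is $p>1$, the iterates converge at the rate $k^{-1/(p-1)}$. This doubles the best known exponent, and it is exact for every such instance with a unique solution. The results hold for all subanalytic averaged maps and fail for general averaged maps.

## 1. Introduction

### Setting

We use the assumptions (A.1)–(A.4) and the step-size condition (3.4) of Liang, Fadili and Peyré [1]. As in their main theorem, $\theta=1$. The method is $z_{k+1}=Tz_k$, where $z_k=(x_k,v_k)$ and
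$$
\begin{aligned}
x_{k+1}&=\operatorname{prox}_{\gamma_RR}\big(x_k-\gamma_R\nabla F(x_k)-\gamma_RL^*v_k\big),\\
v_{k+1}&=\operatorname{prox}_{\gamma_JJ^*}\big(v_k-\gamma_J\nabla G^*(v_k)+\gamma_JL(2x_{k+1}-x_k)\big).
\end{aligned}\tag{PD}
$$
The map $T$ is averaged for a suitable Euclidean norm $|\cdot|$ [1, Lemma 2.5 and (3.3)]. Its fixed-point set $Z$ is the zero set of the Kuhn–Tucker operator
$$\mathcal K(x,v)=\big(\partial R(x)+\nabla F(x)+L^*v,\ \ \partial J^*(v)+\nabla G^*(v)-Lx\big).$$
Every orbit converges to a point of $Z$.

Call a map **tame** if its restriction to every closed ball is globally subanalytic. The map in (PD) is tame if $R,J$ are semialgebraic and each of $F,G^*$ is semialgebraic or real-analytic. This covers every example in [1] and every semidefinite program (SDP) with a Kuhn–Tucker pair.

By the Łojasiewicz inequality, a tame averaged map satisfies, at each $z^*\in Z$ and for some $p\ge1$,
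$$\operatorname{dist}(z,Z)^p\le\kappa|z-Tz|\qquad\text{for all $z$ near }z^*.\tag{EB$_p$}$$
For (PD), the admissible exponents do not depend on the step sizes (Section 7).

### Previous results

**Linear rates.** The main theorem of [1], Theorem 3.11, assumes that $R,J^*$ are partly smooth and that the limit satisfies a non-degeneracy condition (ND). It states a linear rate for a projection of the error, given by the spectral radius $\operatorname{spr}(M_{\rm PD}-M_{\rm PD}^\infty)$ of an explicit matrix.

Linear convergence of the full error follows from $(\mathrm{EB}_1)$ [2]. For SDP it holds when the *limit* is strictly complementary, by Kang, Jiang and Yang for ADMM [3] and by Jiang for (PD) [4]. Ding, Lu and Yang [5] extend this to conic and composite problems under an additional growth condition. Jiang also shows that $(\mathrm{EB}_1)$ is necessary for uniform linear convergence, and gives an SDP with sublinear convergence. Kang and Yang [6] study the slow dynamics of ADMM.

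**Rates without non-degeneracy.** To my knowledge, the best general rate under $(\mathrm{EB}_p)$ with $p>1$, including for semialgebraic data, is that of Borwein, Li and Tam [7]:
$$|z_k-z^*|=O\big(k^{-1/(2(p-1))}\big).\tag{1}$$
The exponent $1/(p-1)$ is known for descent methods [8], and for the proximal point method under a one-sided growth condition that excludes pure rotation [9, §8.4]. General saddle-point problems have neither property.

**Residuals.** The general bound for averaged maps is $|z_k-z_{k+1}|=o(k^{-1/2})$ [10]. The rates $O(1/k)$ and $o(1/k)$ have been obtained by changing the algorithm [11, 12].

### New results

**Theorem 1.** *Let $T$ be a tame averaged map on a finite-dimensional Euclidean space, with fixed-point set $Z\neq\emptyset$. In particular, $T$ may be the map in (PD), with no partial smoothness, non-degeneracy or uniqueness assumption.*

**(a)** *For every $z^*\in Z$ and $\bar r>0$ there is $C$ such that*
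$$|T^kz-T^{k+1}z|\le\frac{C|z-z^*|}{k+1}\qquad(k\ge0,\ |z-z^*|\le\bar r).$$

**(b)** *Let $z_k=T^kz_0\to z^*$, and let $(\mathrm{EB}_p)$ hold at $z^*$ with $p>1$. Then*
$$|z_k-z^*|\le\sum_{j\ge k}|z_j-z_{j+1}|=O\big(k^{-1/(p-1)}\big),\qquad |z_k-z_{k+1}|=O\big(k^{-p/(p-1)}\big).$$
*Such a $p$ always exists. Hence every orbit has finite length and residual $o(1/k)$.*

**(c)** *Let $z_k\to z^*$, and let $(\mathrm{EB}_1)$ hold at $z^*$. Let $D=T'(z^*;\cdot)$ be the directional derivative, which may be nonlinear, and put*
$$c_m=\sup\{|D^mh|:\ |h|\le1,\ D^jh\to0\text{ as }j\to\infty\},\qquad\lambda=\inf_{m\ge1}c_m^{1/m}.$$
*Then $\limsup_k|z_k-z^*|^{1/k}\le\lambda<1$.*

**(d)** *If $Z=\{z^*\}$, there is a least exponent $p$ in $(\mathrm{EB}_p)$, and it is rational. If $p>1$, there is an open set of starting points, with $z^*$ in its closure, for which*
$$|z_k-z^*|=\Theta\big(k^{-1/(p-1)}\big),\qquad|z_k-z_{k+1}|=\Theta\big(k^{-p/(p-1)}\big).$$

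Parts (a), (b) and (d) are the main contribution. Part (c) extends the rate formula of [1] to degenerate limits. Section 7 recovers that formula under (ND), now for the full error, and characterizes when $(\mathrm{EB}_1)$ holds. It also shows that Theorem 3.11(i) in the 2017 version of [1] needs an extra hypothesis.

**Corollary 2.** *Apply (PD) to an SDP that has at least one strictly complementary solution. From every starting point, whether or not the limit is strictly complementary, the iterates converge at the rate $O(1/k)$ and the Kuhn–Tucker residual is $O(1/k^2)$.*

*More generally, if the optimality system has singularity degree at most $d$, where $d\ge1$, the iterates converge at the rate $O(k^{-1/(2^d-1)})$.*

In the first case, (1) gives only $O(k^{-1/2})$. Section 8 shows that (1) cannot be improved for general averaged maps, even in the plane.

Our constants are not explicit. They must depend on $T$, by the worst-case examples in [13].

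**Idea of the proof.** The obstacle to (a) is slow, nearly undamped rotation. A long bounded orbit must turn often (Section 3). Monotonicity and tameness force each turn to dissipate energy (Section 4). The energy available is limited, which bounds the number of turns (Section 5). The estimate in Section 4 is a scale-dependent analogue of angle-boundedness [14]. For linear maps, (a) is the classical Ritt condition.

## 2. Preliminaries

Identify the space with $\mathbb R^n$ and translate so that $z^*=0$. Put
$$A=I-T,\qquad g(z,z')=\langle z-z',Az-Az'\rangle.$$
The map $T$ is $\alpha$-averaged for some $\alpha\in(0,1)$, which means that
$$|Tz-Tz'|^2+\tfrac{1-\alpha}{\alpha}|Az-Az'|^2\le|z-z'|^2.$$
Expanding the first square gives
$$|Az-Az'|^2\le2\alpha\,g(z,z'),\qquad 2(1-\alpha)\,g(z,z')\le|z-z'|^2-|Tz-Tz'|^2.\tag{2}$$
Thus $A$ is monotone and 2-Lipschitz. The set $Z$ is closed and convex. Along an orbit, $|z_k|$ and $|Az_k|$ are nonincreasing. Comparing with the projection of $z_k$ on $Z$ gives
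$$|z_k-z_j|\le2\operatorname{dist}(z_k,Z)\qquad(j\ge k).\tag{3}$$

We write "definable" for globally subanalytic, and use these standard facts [15].

* **(T1)** First-order formulas in definable sets define definable sets. A definable family of nonempty sets has a definable selection.
* **(T2)** If $f:(0,\epsilon)\to\mathbb R^d$ is bounded and definable, then $t\mapsto f(t^N)$ extends analytically to $0$ for some integer $N\ge1$.
* **(T3)** The members of a definable family of subsets of $\mathbb R$ are unions of a uniformly bounded number of points and intervals. The members of a definable family of functions of one variable are piecewise monotone, with a uniformly bounded number of pieces. If the functions are uniformly bounded, so are their total variations.

## 3. A long bounded path turns often

This section uses only finite dimensionality. "Dyadic" means belonging to $\{1,2,4,\dots\}$.

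**Lemma 3.** *There is $\eta\in(0,1)$, depending only on $n$, with the following property. Let $(z_k)_{k\ge0}$ be a bounded sequence in $\mathbb R^n$ whose steps $a_k=z_k-z_{k+1}$ satisfy $|a_k|\le s$, where $s>0$. Put $e_k^m=(z_k-z_{k+m})/m$. For dyadic $m$, let*
$$B_m=\Big\{k:\ \frac1{2m}\sum_{j=0}^{2m-1}\big|\langle e_k^m,a_{k+j}-a_k\rangle\big|\ge\eta s^2\Big\},\qquad B=\bigcup_mB_m.$$
*If $|a_k|>s/2$ for $0\le k<N$, then $\#B\ge\eta N$.*

**Proof.** Scale so that $s=1$. Set
$$h=\frac1{8(n+2)},\qquad\epsilon=\frac h{4n+3},\qquad\eta=(\epsilon/9)^2.$$
We claim that if $|a_k|>1/2$, then $\#(B\cap[k,k+l))>\eta l$ for some integer $l\ge1$. The lemma follows by covering $[0,N)$ with consecutive disjoint intervals of this kind.

Suppose the claim fails. After shifting indices, $|a_0|>1/2$ and
$$\#(B\cap[0,l))\le\eta l\qquad\text{for all }l\ge1.\tag{4}$$
In particular $0\notin B$. Write $e^m=e_0^m$. We will construct $n+1$ linearly independent differences of these vectors.

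The vector $e_j^l$ is the mean of $a_j,\dots,a_{j+l-1}$. Hence, for $j\notin B$, dyadic $m$ and $1\le l\le2m$,
$$|\langle e_j^m,e_j^l-a_j\rangle|\le2\eta m/l.\tag{5}$$
Use (5) with $j=0$ and the pairs $(m,m)$, $(m,2m)$, $(2m,m)$, $(2m,2m)$. This gives
$$\big||e^m|^2-|e^{2m}|^2\big|=|\langle e^m+e^{2m},e^m-e^{2m}\rangle|\le9\eta\le\epsilon.\tag{6}$$

Next we show that
$$\big|\langle e^m,e^l\rangle-|e^m|^2\big|\le\epsilon\qquad\text{for dyadic }l\le m.\tag{7}$$
If $l/m\ge\sqrt\eta$, then (5) bounds the left side by $2\eta m/l+2\eta\le4\sqrt\eta$.

Suppose $l/m<\sqrt\eta$. We have $|e_j^m-e^m|\le2j/m$, and $e\mapsto\langle e,a_j-e\rangle$ is 3-Lipschitz on the unit ball. So (5) gives
$$|\langle e^m,a_j-e^m\rangle|\le2\eta+6j/m\qquad(j\notin B).$$
For $j\in B$ the same quantity is at most 2. Average over $0\le j<l$ and use (4). The left side of (7) is then at most $4\eta+3l/m\le7\sqrt\eta$. This proves (7).

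We have $|e^1|^2>1/4$, and $e^m\to0$ because the sequence is bounded. For $i=0,\dots,n+1$, let $m_i$ be the first dyadic $m$ with $|e^m|^2\le1/4-2ih$. These thresholds are positive. By (6),
$$1/4-2ih-\epsilon<|e^{m_i}|^2\le1/4-2ih.$$
So the $m_i$ increase strictly, and $|e^{m_{i-1}}|^2-|e^{m_i}|^2\ge h$.

Put $d_i=e^{m_{i-1}}-e^{m_i}$ for $1\le i\le n+1$. By (7),
$$|d_i|^2\ge h-2\epsilon>4n\epsilon,\qquad|\langle d_i,d_j\rangle|\le4\epsilon\quad(i\ne j).$$
The Gram matrix of these $n+1$ vectors is strictly diagonally dominant, hence invertible. This is impossible in $\mathbb R^n$. ∎

## 4. Turning dissipates energy

For a triple $\mathbf z=(z^0,z^1,z^2)$, write $a^i=Az^i$ and $\mathbf a=(a^0,a^1,a^2)$, with indices modulo 3. Call $\mathbf z$ an **$(r,s,\rho)$-triangle** if
$$|z^i|\le r,\qquad|a^i|\le s,\qquad|z^i-z^j|\le\rho\qquad\text{for all }i,j.$$
Its **energy** is $E=\sum_ig(z^i,z^{i+1})\ge0$.

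**Proposition 4.** *Fix $\bar r>0$ and $\mu\in(0,1)$. There are numbers $W(r,s,\rho)\ge0$ and a constant $C$ such that the following hold for all $0<r\le\bar r$ and $s,\rho>0$.*

1. *Every $(r,s,\rho)$-triangle with $|\langle z^1-z^0,a^2-a^0\rangle|\ge2\mu\rho s$ satisfies*
$$\rho^2s\le W(r,s,\rho)\,rE.$$
2. *We have $\sum_{j\in\mathbb Z}W(r,s,2^js)\le C$.*

**Proof.** Define the **circulation** of a triangle by
$$\Gamma=\sum_i\langle a^i,z^{i+1}-z^i\rangle.$$
Call an $(r,s,\rho)$-triangle **rotating** if $\Gamma\ge\mu\rho s$. We always have
$$\Gamma\le6rs,\qquad\Gamma\le\rho\big(|a^1-a^0|+|a^2-a^0|\big)\le\rho\min\{4\rho,2\sqrt E\},$$
where the last step uses (2). A rotating triangle therefore satisfies
$$\rho\le6r/\mu,\qquad s\le4\rho/\mu,\qquad E\ge\mu^2s^2/4.\tag{8}$$

Let $w(r,s,\rho)$ be the maximum of $\rho^2s/(rE)$ over the compact set of rotating $(r,s,\rho)$-triangles. Put $w=0$ if there are none. The function $w$ is definable on $r\le\bar r$. The main task is to bound its dyadic sums.

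**Step 1: comparing two rotating triangles.** Define the **shape** of a triangle as the vector
$$\big(z^i/r,\ a^i/s,\ (z^i-z^0)/\rho\big)_{i=0,1,2}.$$
Shapes lie in a fixed bounded set.

Take rotating triangles $\mathbf z$ and $\tilde{\mathbf z}$ with parameters $(r,s,\rho)$ and $(\tilde r,\tilde s,\tilde\rho)$. Let $\vartheta$ be the Euclidean distance between their shapes. Put $x=\tilde\rho/\rho$ and $y=\tilde s/s$. Below, $E$ and $\Gamma$ refer to $\mathbf z$. We claim that, if $y\ge x$,
$$\mu(y-x)\le\frac{xE}{\rho s}+6(x+y)\vartheta+\frac1{\rho s}\sum_i|\tilde z^i-z^i|\,|\tilde a^i-a^i|.\tag{9}$$

Consider the bilinear form $\beta(\mathbf u,\mathbf v)=\sum_i\langle u^i,v^i-v^{i+1}\rangle$. It is unchanged when a common vector is added to all $u^i$. Moreover,
$$\beta(\mathbf a,\mathbf z)=-\Gamma,\qquad\beta(\mathbf z,\mathbf a)=E+\Gamma.$$
Monotonicity and direct expansion give
$$0\le\sum_i\langle\tilde z^i-z^{i+1},\tilde a^i-a^{i+1}\rangle=\beta(\tilde{\mathbf z},\mathbf a)+\beta(\tilde{\mathbf a},\mathbf z)+\sum_i\langle\tilde z^i-z^i,\tilde a^i-a^i\rangle.$$
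By the definition of shape,
$$|(\tilde z^i-\tilde z^0)-x(z^i-z^0)|\le x\rho\vartheta,\qquad|\tilde a^i-ya^i|\le ys\vartheta.$$
Consequently
$$\beta(\tilde{\mathbf z},\mathbf a)\le x(E+\Gamma)+6x\vartheta\rho s,\qquad\beta(\tilde{\mathbf a},\mathbf z)\le-y\Gamma+3y\vartheta\rho s.$$
Since $\Gamma\ge\mu\rho s$, inequality (9) follows.

**Step 2: $w$ is bounded.** Suppose not. By (T1), there is a definable curve of parameters $(r,s,\rho)(t)$ and rotating triangles along which
$$\rho^2s/(rE)\to\infty\qquad(t\downarrow0).$$
The parameters are bounded, by (8). By (T2), we may assume that the parameters and the shape are analytic at $t=0$.

By (8), $\rho^2s/(rE)\le24\rho/(\mu^3s)$, so $s/\rho\to0$. Thus $s$ vanishes at $0$ to a strictly higher order than $\rho$.

Compare the triangles at $t$ and $(1+\epsilon)t$, where $0<\epsilon\le1$. For a nonzero analytic germ $f$, the quotient $tf'(t)/f(t)$ tends to the order of $f$ at $0$. Integrating logarithmic derivatives gives, for small $t$ and uniformly in $\epsilon$,
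$$\tilde r/r,\ x,\ y=1+O(\epsilon),\qquad x\ge\tfrac12,\qquad y/x\ge(1+\epsilon)^{1/2}\ge1+\epsilon/3.$$
In particular $y-x\ge\epsilon/6$. Analyticity of the shape gives $\vartheta=O(\epsilon t)$. Hence
$$|\tilde z^i-z^i|\le\tilde r\vartheta+|\tilde r-r|=O(\epsilon r),$$
and likewise $|\tilde a^i-a^i|=O(\epsilon s)$. Inequality (9) now yields
$$\epsilon\le C_0\Big(\frac E{\rho s}+\epsilon t+\epsilon^2\frac r\rho\Big),$$
with $C_0$ independent of $\epsilon$ and of small $t$.

Take $t\le1/(4C_0)$ and $\epsilon=c\rho/r$, where $c=\min\{\mu/6,1/(4C_0)\}$. By (8), $\epsilon\le1$. The last two terms contribute at most $\epsilon/2$. Therefore $\rho^2s/(rE)\le2C_0/c$, a contradiction.

**Step 3: $w$ is large at only a few scales.** By (T1), choose a maximizing triangle definably in $(r,s,\rho)$ wherever $w>0$. Set the shape equal to zero elsewhere. By (T3), there is $K$, independent of $r$, $s$ and $\delta>0$, such that:

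* the chosen shape has total variation at most $K$ as a function of $\rho$;
* the set $I_\delta=\{\rho:w(r,s,\rho)\ge\delta\}$ has at most $K$ components.

Fix $r,s$ and $0<\delta\le1$. Consider an interval
$$[\rho_-,\rho_+]\subset I_\delta\cap(0,\mu\delta r/4].$$
For $\rho$ in this interval, put $\epsilon=4\rho/(\mu\delta r)\le1$ and $\tilde\rho=e^{-\epsilon}\rho$. If $\tilde\rho\ge\rho_-$, apply (9) to the chosen triangles at $(r,s,\rho)$ and $(r,s,\tilde\rho)$. Here
$$y=1,\qquad y-x\ge\epsilon/2,\qquad\frac E{\rho s}\le\frac\rho{\delta r}=\frac{\mu\epsilon}4.$$
The last term of (9) is at most $3\vartheta^2r/\rho$. We obtain
$$\frac{\mu\epsilon}4\le12\vartheta+\frac{12\vartheta^2}{\mu\delta\epsilon}.$$
One of the two terms on the right is at least $\mu\epsilon/8$. In either case,
$$\vartheta\ge\mu\sqrt\delta\,\epsilon/96.\tag{10}$$

Start at $\rho_+$ and repeat $\rho\mapsto\tilde\rho$ until the next step would leave the interval. This takes finitely many steps, since $\epsilon\ge4\rho_-/(\mu\delta r)$. The values of $\epsilon$ used sum to at least $\log(\rho_+/\rho_-)-1$. The values of $\vartheta$ sum to at most $K$. So (10) gives
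$$\log(\rho_+/\rho_-)\le1+\frac{96K}{\mu\sqrt\delta}.$$

By (8), the rest of $I_\delta$ lies in $(\mu\delta r/4,\,6r/\mu]$. That interval contains $O(1+\log(1/\delta))$ points of the form $2^js$. Altogether,
$$\#\{j\in\mathbb Z:\ w(r,s,2^js)\ge\delta\}\le C_1\delta^{-1/2}\qquad(0<\delta\le1),$$
with $C_1$ independent of $r$ and $s$. Integrating in $\delta$ and using Step 2,
$$\sum_jw(r,s,2^js)\le2C_1+C_1\sup w<\infty.\tag{11}$$

**Step 4: conclusion.** Define
$$W=w+\frac\rho{\mu r}\,\mathbf 1_{\{\rho\le2r/\mu\}}.$$
Assertion 2 follows from (11) and a geometric sum.

For assertion 1, put $\chi=\langle z^1-z^0,a^2-a^0\rangle$. Since $2\mu\rho s\le|\chi|\le4rs$, we have $\rho\le2r/\mu$. If $E\ge\mu\rho s$, the second term of $W$ gives the assertion.

Suppose $E<\mu\rho s$. The circulations of the two orientations are
$$\Gamma(z^0,z^1,z^2)=-\chi-g(z^1,z^2),\qquad\Gamma(z^0,z^2,z^1)=\chi-g(z^0,z^1)-g(z^0,z^2).$$
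One of them is at least $|\chi|-E\ge\mu\rho s$. That orientation is rotating, so $\rho^2s\le wrE$. ∎

## 5. Proof of Theorem 1(a)

Consider an orbit with $|z_0|\le r\le\bar r$ and $|Az_0|\le s$, where $r,s>0$. Put $a_k=Az_k$. Then $|z_k|\le r$ and $|a_k|\le s$ for all $k$. Take $\eta$ and $B_m$ from Lemma 3, and apply Proposition 4 with $\mu=\eta/8$.

Fix a dyadic $m$ and put $\rho=2ms$. For $0\le j<2m$, the triple $(z_k,z_{k+m},z_{k+j})$ is an $(r,s,\rho)$-triangle. Let $E_{k,j}$ be its energy. Telescoping (2) gives, for all $i,j\ge0$,
$$\sum_{k\ge0}g(z_{k+i},z_{k+j})\le\frac{|z_i-z_j|^2}{2(1-\alpha)}\le\frac{(i-j)^2s^2}{2(1-\alpha)}.$$
Therefore
$$\sum_{k\ge0}\sum_{j=0}^{2m-1}E_{k,j}\le\frac{12m^3s^2}{1-\alpha}.\tag{12}$$

Let $k\in B_m$. Each of the $2m$ terms in the definition of $B_m$ is at most $2s^2$. So at least $\eta m/2$ of them are at least $\eta s^2/2$. For each such index $j$,
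$$|\langle z_{k+m}-z_k,a_{k+j}-a_k\rangle|\ge\eta ms^2/2=2\mu\rho s.$$
Proposition 4 then gives $4m^2s^3\le W(r,s,2ms)\,rE_{k,j}$. Summing over these pairs $(k,j)$ and using (12),
$$\#B_m\le\frac6{\eta(1-\alpha)}\,W(r,s,2ms)\,\frac rs.$$
Now sum over dyadic $m$ and apply Lemma 3. Since $|a_k|$ is nonincreasing, we obtain
$$\#\{k:\ |a_k|>s/2\}\le C_2\,r/s,\tag{13}$$
where $C_2$ depends only on $T$, $z^*$ and $\bar r$.

Finally, take $r=|z_0|$ and fix $k$ with $\sigma=|a_k|>0$. For each $i\ge0$, apply (13) with $s=2^i\sigma$ to the tail of the orbit on which $|a_j|\le s$. At most $C_2r/(2^i\sigma)$ indices $j$ satisfy $2^{i-1}\sigma<|a_j|\le2^i\sigma$. Each of $0,\dots,k$ lies in one of these classes. Hence $k+1\le2C_2r/\sigma$, which is (a). ∎

## 6. Proofs of Theorem 1(b)–(d)

Write $r_k=|z_k|$ and $s_k=|Az_k|$. When $p>1$, put $\gamma=1/(p-1)$, so that $p\gamma=\gamma+1$.

### Part (b)

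Letting $j\to\infty$ in (3) gives $r_k\le2\operatorname{dist}(z_k,Z)$. Part (a), applied at $z_k$, gives $s_{2k}\le Cr_k/k$. With $(\mathrm{EB}_p)$, for large $k$,
$$r_{2k}^p\le2^p\kappa s_{2k}\le C'r_k/k.$$
Thus $b_j=2^{j\gamma}r_{2^j}$ satisfies $b_{j+1}^p\le2^{p\gamma}C'b_j$ for large $j$. Since $p>1$,
$$b_{j+1}\le\max\{b_j,(2^{p\gamma}C')^\gamma\}.$$
So $(b_j)$ is bounded, and monotonicity gives $r_k=O(k^{-\gamma})$. Then $s_{2k}\le Cr_k/k$ gives $s_k=O(k^{-\gamma-1})$. Summation bounds the length of the tail. ∎

If $Z=\{0\}$, this argument is uniform over starting points in a small ball around $0$. On that ball,
$$|AT^kz|\le C_3k^{-p\gamma}\qquad(k\ge1).\tag{14}$$

### Part (c)

The nonexpansive maps $T_th=T(th)/t$ converge pointwise as $t\downarrow0$, by (T2). Their limit is $D$. By equicontinuity, $T_t^m\to D^m$ locally uniformly for each $m$.

Averagedness and $(\mathrm{EB}_1)$ give $q<1$ such that $\operatorname{dist}(Tz,Z)\le q\operatorname{dist}(z,Z)$ on a ball around $0$. By (3), on this invariant ball,
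$$|T^mz-T^jz|\le2q^m|z|\qquad(j\ge m).\tag{15}$$
After rescaling, (15) also holds for $D$. Hence $c_m\le2q^m$ and $\lambda\le q<1$.

We may assume that $r_k>0$ for all $k$. By (15), $r_{k+j}\le2q^jr_k$ for large $k$ and all $j$. So every cluster point $h$ of $z_k/r_k$ satisfies $|D^jh|\le2q^j\to0$. It follows that $\limsup_kr_{k+m}/r_k\le c_m$. Therefore $\limsup_kr_k^{1/k}\le c_m^{1/m}$ for every $m$. ∎

Tameness was used here only for the existence of $D$.

### Part (d)

The function $\omega(r)=\min_{|z|=r}|Az|$ is definable near $0$, and $0<\omega(r)\le2r$. By (T2), $\omega(r)\sim cr^p$ with $c>0$ and rational $p\ge1$. This $p$ is the least exponent. Assume $p>1$. We construct an open set of slow points to which the orbit keeps returning.

Call a definable curve $y(r)$, defined for small $r>0$, a *slow arc* if $|y(r)|=r$ and $|Ay(r)|=O(r^p)$. Slow arcs exist by (T1). Each has a limiting direction $\lim y(r)/r$, by (T2).

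Choose finitely many slow arcs $y_i$ such that the direction of every slow arc is within $1/8$ of one of their directions. Choose $K_0$ with $|Ay_i(r)|\le K_0r^p$ for all $i$ and small $r$.

*Claim.* For every $K$ there is $\delta_K>0$ such that
$$0<r=|z|<\delta_K,\quad|Az|\le Kr^p\quad\Longrightarrow\quad\min_i|z-y_i(r)|\le r/4.$$

Otherwise, the definable set of violating points accumulates at $0$. By (T3), its set of norms contains an interval $(0,\epsilon)$. By (T1), it contains a slow arc. The direction of this arc is at distance at least $1/4$ from every chosen direction. This contradiction proves the claim.

Shrink $\delta_K$ so that, for $|z|=r<\delta_K$, (14) holds and
$$\nu(r):=\lfloor r^{1-p}/(4K_0)\rfloor\ge r^{1-p}/(8K_0).$$
Let $z$ be as in the claim, and choose $y=y_i(r)$ within $r/4$ of $z$. Put $z'=T^{\nu(r)}z$. Nonexpansiveness gives
$$|z'-y|\le|z-y|+\nu(r)|Ay|\le r/2.$$
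Hence $r/2\le|z'|\le r$. By (14),
$$|Az'|\le C_3(8K_0)^{p\gamma}r^p\le K_1|z'|^p,\qquad K_1:=2^pC_3(8K_0)^{p\gamma}.$$
The constant $K_1$ does not depend on $K$. Fix $K>\max\{K_0,K_1\}$ and set
$$U=\{z:\ 0<|z|<\delta_K,\ |Az|<K|z|^p\}.$$
This set is open and contains $y_i(r)$ for small $r$. The map $z\mapsto z'$ sends $U$ into itself.

For $z_0\in U$, define $k_0=0$ and $k_{j+1}=k_j+\nu(r_{k_j})$. Then $r_{k_{j+1}}\ge r_{k_j}/2$ for every $j$. If $k_{j+1}\le k\le k_{j+2}$, then
$$r_k\ge r_{k_j}/4,\qquad k\ge r_{k_j}^{1-p}/(8K_0).$$
Thus $r_k\ge\frac14(8K_0k)^{-\gamma}$ for all $k\ge k_1$. The bound $s_k\ge\omega(r_k)$ gives the lower bound on the residual. Part (b) supplies the upper bounds. ∎

## 7. Consequences for primal–dual splitting

### The Kuhn–Tucker residual

As in [1, (3.2)–(3.3)], write $\mathcal K=\mathbf A+\mathbf B$ and $T=(\mathcal V+\mathbf A)^{-1}(\mathcal V-\mathbf B)$. Here $\mathbf A$ is maximal monotone, $\mathbf B$ is Lipschitz, and $\mathcal V$ is positive definite. Then
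$$(\mathcal V-\mathbf B)z-(\mathcal V-\mathbf B)(Tz)\in\mathcal K(Tz).$$
Conversely, $u\in\mathcal K(z)$ implies $z=(\mathcal V+\mathbf A)^{-1}((\mathcal V-\mathbf B)z+u)$, and $(\mathcal V+\mathbf A)^{-1}$ is Lipschitz. Hence
$$\operatorname{dist}(0,\mathcal K(Tz))\le C|z-Tz|,\qquad|z-Tz|\le C\operatorname{dist}(0,\mathcal K(z)).$$
So the residual estimates in Theorem 1 also hold for the Kuhn–Tucker residual. Moreover, $(\mathrm{EB}_p)$ is equivalent to
$$\operatorname{dist}(z,Z)^p\le\kappa'\operatorname{dist}(0,\mathcal K(z))\qquad\text{near }z^*,\tag{16}$$
which does not involve the step sizes.

### Proof of Corollary 2

Consider the problem $\min\{\langle Q,X\rangle:LX=b,\ X\succeq0\}$. Take $R=\langle Q,\cdot\rangle+\iota_{\mathbb S_+}$, $J^*=\langle b,\cdot\rangle$ and $F=G^*=0$. The optimality system is the intersection of the positive semidefinite cone with the affine space
$$\mathcal L=\{\operatorname{diag}(X,Q+L^*v):\ LX=b,\ \langle Q,X\rangle+\langle b,v\rangle=0\}.$$
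Its singularity degree is the least number of facial reduction steps needed to reach its minimal face. If this is at most $d$, Sturm's theorem [16] states that, on bounded sets of matrices $Y\succeq0$,
$$\operatorname{dist}(Y,\mathcal L\cap\mathbb S_+)\le C\operatorname{dist}(Y,\mathcal L)^{2^{-d}}.$$

Let $(X,v)$ be near $z^*$, and let $(U,u)\in\mathcal K(X,v)$ have norm $\epsilon\le1$. Put $S=Q+L^*v-U$. Then $X,S\succeq0$, $\langle X,S\rangle=0$ and $b-LX=u$. Consequently
$$\langle Q,X\rangle+\langle b,v\rangle=\langle U,X\rangle+\langle u,v\rangle=O(\epsilon).$$
Thus $\operatorname{diag}(X,S)$ is within $O(\epsilon)$ of $\mathcal L$. Sturm's theorem gives $(X',v')\in Z$ with
$$|X-X'|+|L^*(v-v')|=O(\epsilon^{2^{-d}}).$$
The set $Z$ is invariant under adding elements of $\ker L^*$ to $v'$. Hence (16) holds with $p=2^d$, and Theorem 1(b) applies.

Now let $(\hat X,\hat S)$ be a strictly complementary solution. The matrix $\operatorname{diag}(\hat S,\hat X)\succeq0$ is orthogonal to $\mathcal L$. The face it exposes contains the feasible matrix $\operatorname{diag}(\hat X,\hat S)$ in its relative interior. So we may take $d=1$. ∎

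### The non-degenerate case

Let $\mathcal T$ be the product of the tangent spaces at $z^*$ of the two active manifolds. Let $M_{\rm PD}$ be the matrix in [1, (3.9)], and put $M_{\rm PD}^\infty=\lim_kM_{\rm PD}^k$. For SDP, the local affine structure of $Z$ and the spectral rate below are in [4].

**Proposition 5.** *Assume the hypotheses of [1, Theorem 3.11]: $R,J^*$ are partly smooth at the limit $z^*$, (ND) holds, and $F,G^*$ are locally $C^2$. Tameness is not required. Put $\mathcal N=\mathcal T\cap\ker(I-M_{\rm PD})$.*

*Then $(\mathrm{EB}_1)$ holds at $z^*$ if and only if $Z$ coincides with $z^*+\mathcal N$ near $z^*$. In that case*
$$\limsup_k|z_k-z^*|^{1/k}\le\lambda=\operatorname{spr}(M_{\rm PD}-M_{\rm PD}^\infty)<1.$$

**Proof.** We use the following known fact [17, 18]. Let a closed convex function $f$ be partly smooth at $\bar x$, and let $\bar u\in\operatorname{ri}\partial f(\bar x)$. Near $\bar x+\tau\bar u$, the map $\operatorname{prox}_{\tau f}$ is $C^1$ and takes values in the active manifold.

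Differentiating the optimality condition on that manifold shows that the derivative at $\bar x+\tau\bar u$ is $(I+\tau H)^{-1}P$. Here $P$ is the tangent projector, and $H$ is the Riemannian Hessian of $f-\langle\bar u,\cdot\rangle$.

Thus $T$ is $C^1$ near $z^*=0$. By the chain rule, its derivative $D$ has range in $\mathcal T$ and agrees with $M_{\rm PD}$ on $\mathcal T$. On the product of the normal spaces, $M_{\rm PD}$ is the identity. So $\ker(I-D)=\mathcal N$, and the two matrices have the same eigenvalues outside $\{0,1\}$.

Since $D$ is linear and averaged, its powers converge. The vectors with $D^jh\to0$ form the spectral subspace of the eigenvalues different from 1. Gelfand's formula gives $\lambda=\operatorname{spr}(M_{\rm PD}-M_{\rm PD}^\infty)$.

Convexity of $Z$ gives $Z\subset\mathcal N$. Since $T$ is $C^1$,
$$Az-Az'=(I-D)(z-z')+o(|z-z'|)\qquad(z,z'\to0).$$
If $Z=\mathcal N$ near $0$, take for $z'$ the projection of $z$ on $\mathcal N$. The map $I-D$ is injective on $\mathcal N^\perp$, so $(\mathrm{EB}_1)$ follows.

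Conversely, assume $(\mathrm{EB}_1)$. For small $z\in\mathcal N$, take for $z'$ its projection on $Z$. Then $|Az|=o(\operatorname{dist}(z,Z))$, which forces $z\in Z$.

The rate follows from the proof of Theorem 1(c). ∎

**Partial smoothness and (ND) alone do not give a linear rate.** Take
$$R(\xi,y)=\tfrac12y^2+\tfrac14(\xi+y)^4,\qquad F=G^*=J=0,\qquad L=0,\qquad\gamma_R=\gamma_J=1,$$
with a scalar dual variable. The hypotheses of Proposition 5 hold at the unique solution $0$, and $M_{\rm PD}=\operatorname{diag}(1,\frac12,1)$. Theorem 3.11(i) in the 2017 version of [1] would therefore make $y_k$ converge linearly.

With $u_k=\xi_k+y_k$, the iteration reads
$$u_{k+1}+\tfrac32u_{k+1}^3=u_k-\tfrac12y_k,\qquad y_{k+1}=\tfrac12(y_k-u_{k+1}^3).$$
Start with $y_0=0<u_0$. By induction, $y_k\le0<u_k$. Since $u_k\to0$, we get $\liminf u_{k+1}/u_k\ge1$. Also $|y_k|\ge u_k^3/2$ for $k\ge1$. Hence $|y_k|^{1/k}\to1$, so $y_k$ does not converge linearly.

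In this example $p=3$. Theorem 1 gives the exact worst-case order $k^{-1/2}$ for the iterates, whereas (1) gives $k^{-1/4}$.

## 8. Tameness cannot be dropped

**Proposition 6.** *For every $p>1$ there is a firmly nonexpansive map of the plane, with $Z=\{0\}$ and satisfying $(\mathrm{EB}_p)$, such that every orbit with $z_0\ne0$ has*
$$\limsup_kk^{1/(2(p-1))}|z_k|>0.$$

**Proof.** Identify the plane with $\mathbb C$. For $\epsilon>0$, the inverse of the monotone operator $a\mapsto\epsilon\,\partial|\cdot|(a)-ia$ is the continuous map
$$\Phi_\epsilon(z)=\frac{t(\epsilon+it)}{|z|^2}\,z,\qquad t=\sqrt{(|z|^2-\epsilon^2)_+},$$
with $\Phi_\epsilon(0)=0$. It vanishes for $|z|\le\epsilon$, and
$$|\Phi_\epsilon z|=t,\qquad\langle z,\Phi_\epsilon z\rangle=\epsilon t,\qquad\langle iz,\Phi_\epsilon z\rangle=t^2.$$

Put $\epsilon_{j+1}=\epsilon_j^p$ and $\sigma_j=\epsilon_j^{p-1}$. Choose $\epsilon_0\in(0,1)$ so small that $\sigma_{j+1}\le\sigma_j/2$ for all $j$. The map
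$$\Phi=\sum_{j\ge0}\sigma_j\Phi_{\epsilon_{j+1}}$$
is continuous and monotone, and its only zero is $0$. Let $T=(I+\Phi)^{-1}$.

For $2\epsilon_{j+1}\le|z|\le2\epsilon_j$, pairing with $iz$ gives
$$|\Phi z|\ge\tfrac34\sigma_j|z|\ge\tfrac34\,2^{1-p}|z|^p.$$
Since $z-Tz=\Phi(Tz)$, the map $T$ satisfies $(\mathrm{EB}_p)$.

For $|z|\le\epsilon_j$, only the terms of index at least $j$ are nonzero. Hence
$$|\Phi z|\le2\sigma_j\epsilon_j,\qquad\langle z,\Phi z\rangle\le2\sigma_j\epsilon_{j+1}\epsilon_j=2\sigma_j^2\epsilon_j^2.$$
From $z_k=z_{k+1}+\Phi z_{k+1}$ we obtain
$$|z_k|^2-|z_{k+1}|^2\le8\sigma_j^2\epsilon_j^2\qquad\text{whenever }|z_{k+1}|\le\epsilon_j.$$
If $\epsilon_j\le|z_0|$, induction gives $|z_k|^2\ge\epsilon_j^2(1-8k\sigma_j^2)$ for all $k$. At $k=\lfloor\epsilon_j^{-2(p-1)}/16\rfloor$ we therefore have $|z_k|\ge\epsilon_j/\sqrt2$. Letting $j\to\infty$ proves the proposition. ∎
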